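\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Short proofs on the effectiveness of strong graph indivisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron proved that a countably infinite graph which is not complete, edgeless or random can be partitioned into two induced subgraphs, neither isomorphic to the whole. Dzhafarov, Solomon and Volpi showed that this theorem is effective after a change of computable presentation, that a special case of it is true in the $\omega$-model $\mathsf{REC}$, and that one step in its proof requires $\mathsf{I}\Sigma^0_2$. We give short, self-contained proofs of these results. We also answer their question about the full theorem by showing that it fails in $\mathsf{REC}$.
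\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Pigeonhole principles for countable structures are often easy to prove and yet have interesting computational content. A structure is \textit{indivisible} if, however its domain is split into finitely many pieces, some piece contains a copy of it. Gill \cite{Gill} studies how hard it is to find such a copy. A structure is \textit{strongly indivisible} if, however its domain is split in two, one of the pieces is itself a copy. Cameron \cite{Cam} showed that among countably infinite graphs, only the complete graph $K_\omega$, the edgeless graph $\overline{K}_\omega$ and the random graph $\mathcal{R}$ have this property. Bonato, Cameron and Deli\'c \cite{BCD} treat tournaments and orders.

Dzhafarov, Solomon and Volpi \cite{DSV} analyzed the effective content of Cameron's theorem. Their main result says that every infinite computable graph other than these three has a computable copy in which a computable partition refutes strong indivisibility. Our purpose is to simplify the proof of this result and of the three theorems that accompany it. The proofs in \cite{DSV} are the only earlier ones we know, and we use none of the results of that paper.

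In Section \ref{sec:classical}, we give Cameron's argument in a form with only two cases. In Section \ref{sec:presentation}, we prove the main result \cite[Theorem 3.2]{DSV}. The work lies in finding a copy in which the set of isolated vertices is computable. In \cite{DSV}, this copy is built in stages together with a $\Delta^0_2$ isomorphism and is verified in four lemmas. We define it outright, using the folklore device of naming each element of a c.e.\ set by a witness to its membership. We also shorten the proof that the presentation must sometimes be changed \cite[Theorem 3.5]{DSV}.

In Section \ref{sec:REC}, we keep the presentation fixed and consider computable isomorphisms. We first reprove \cite[Theorem 4.1]{DSV}, which handles graphs whose vertices of finite degree form a c.e.\ set. The original is a finite injury construction with five parameters and three substrategies for each requirement. We retain its priority ordering, but each requirement is now described by one nondecreasing number and nothing is ever initialized. We then show that the hypothesis on degrees cannot be dropped. Thus Cameron's theorem is false in $\mathsf{REC}$, which settles the question left open in \cite{DSV}.

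Finally, in Section \ref{sec:induction}, we reprove the equivalence between $\mathsf{L}\Sigma^0_2$ and the minimization step in Cameron's argument \cite[Theorem 5.1]{DSV}. An explicit graph takes the place of a construction with interacting strategies.

For background, see Soare \cite{Soare} and Simpson \cite{Simpson}. We fix a standard pairing bijection with $\langle a,b\rangle \geq a,b$ and iterate it to code tuples.

\section{The classical proof}
\label{sec:classical}

Graphs are simple and have vertex sets contained in $\omega$. A set of vertices is identified with the subgraph it induces, and $N(a)$ is the set of neighbors of $a$. A graph is \textit{computable} if its vertex set and edge relation are. An infinite computable graph can be computably relabeled to have vertex set $\omega$.

A partition $G = X_0 \sqcup X_1$ \textit{divides} $G$ if neither part is isomorphic to $G$. The partitions that divide $G$ are the same as those that divide its complement $\overline{G}$. A finite graph is divided by any partition into two nonempty sets, so, as in \cite{DSV}, the graphs we seek to divide are infinite.

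A \textit{pair} $(A,B)$ in $G$ consists of two disjoint finite sets of vertices, and its \textit{size} is $|A|+|B|$. A \textit{witness} for the pair is a vertex outside $A \cup B$ that is adjacent to all of $A$ and to none of $B$. A pair with no witness \textit{fails}. By the usual back-and-forth argument, $G \cong \mathcal{R}$ if and only if no pair fails in $G$. Note that $(A,B)$ fails in $G$ exactly when $(B,A)$ fails in $\overline{G}$.

\begin{lem}[after Cameron \cite{Cam}]
\label{lem:Cameron}
Suppose $G$ is infinite and is not a copy of $K_\omega$, $\overline{K}_\omega$ or $\mathcal{R}$. After replacing $G$ by $\overline{G}$ if necessary, $G$ is divided by a partition in which one part is either
\begin{enumerate}
\item[(1)] the set of isolated vertices, or
\item[(2)] the union of some $N(a)$ with a finite set.
\end{enumerate}
\end{lem}

\begin{proof}
Take a failing pair $(A,B)$ of least size. This size is positive, so by complementing we may assume there is some $a \in A$.

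\textit{Case 1.} $G$ has an isolated vertex. It also has an edge. The set of isolated vertices induces a graph with no edge, and the remaining vertices induce a graph with no isolated vertex. Hence (1) holds.

\textit{Case 2.} $G$ has no isolated vertex. Let $X_1 = N(a) \cup (A \setminus \{a\}) \cup B$ and $X_0 = G \setminus X_1$. Then $a$ is isolated in $X_0$, so $X_0 \not\cong G$. A witness for $(A \setminus \{a\},B)$ in $X_1$ would belong to $N(a)$ and so would be a witness for $(A,B)$ in $G$. Therefore $X_1$ has a smaller failing pair than $G$ does, and $X_1 \not\cong G$. Hence (2) holds.
\end{proof}

\section{Effectiveness up to presentation}
\label{sec:presentation}

We can now prove the main result.

\begin{thm}[{\cite[Theorem 3.2]{DSV}}]
\label{thm:presentation}
If an infinite computable graph $G$ is not a copy of $K_\omega$, $\overline{K}_\omega$ or $\mathcal{R}$, then some computable $H \cong G$ is divided by a computable partition.
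\end{thm}

\begin{proof}
The statement is unaffected by complementing $G$, so assume that (1) or (2) of Lemma \ref{lem:Cameron} holds for $G$ itself. A partition of type (2) is computable, and we take $H = G$. For type (1), it suffices to find a computable copy of $G$ whose isolated vertices form a computable set.

Let $\kappa \leq \omega$ be the number of isolated vertices of $G$, and put
\[
X_0 = \{ 2k : k < \kappa \}, \qquad
X_1 = \{ 2\langle x,y \rangle + 1 : y \text{ is the least neighbor of } x \text{ in } G \}.
\]
Both sets are computable. Let $H$ be the graph on $X_0 \cup X_1$ in which $2\langle x,y\rangle+1$ and $2\langle x',y'\rangle+1$ are adjacent when $x$ and $x'$ are adjacent in $G$, and which has no other edges. Then $H$ is computable. The map $2\langle x,y\rangle+1 \mapsto x$ is an isomorphism from $X_1$ onto the non-isolated part of $G$, and $X_0$ consists of $\kappa$ isolated vertices. So $H \cong G$, and $X_0$ is the set of isolated vertices of $H$.
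\end{proof}

The second paragraph applies to every computable graph, so it also proves \cite[Theorem 3.3]{DSV}.

Next we show that one cannot always take $H = G$. By a \textit{procedure} we mean an algorithm that creates at most one vertex at each step and immediately decides which of its earlier vertices are adjacent to the new one. Given a computable list of procedures $P_j$, give the name $\langle j,s\rangle$ to the vertex, if any, that $P_j$ creates at step $s$. The disjoint union of the resulting graphs is then computable, and each procedure can compute the names of its own vertices. When $\Phi_e$ is used as a coloring, we read all its positive values as $1$.

Let $K^\infty_{<\omega}$ be the graph whose components are finite cliques, infinitely many of each positive size.

\begin{thm}[{\cite[Theorem 3.5]{DSV}}]
\label{thm:cliques}
Some computable copy of $K^\infty_{<\omega}$ is not divided by any computable partition.
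\end{thm}

\begin{proof}
For $j = \langle e,a_0,a_1,k\rangle$, let $P_j$ build a clique one vertex at a time, waiting for $\Phi_e$ to color each vertex before going on. It stops once, for some $i<2$, it has $a_i+1$ vertices of color $i$. Each of these cliques is finite. Let $G$ be their disjoint union.

Consider a computable partition $G = X_0 \sqcup X_1$, with $\Phi_e$ taking the value $i$ on $X_i$. The components of both parts are finite cliques. If neither part is a copy of $K^\infty_{<\omega}$, choose $a_0,a_1$ so that each $X_i$ has only finitely many components of size $a_i+1$. For every $k$, the procedure with index $\langle e,a_0,a_1,k\rangle$ contributes such a component to one of the parts, a contradiction. So one part is a copy of $K^\infty_{<\omega}$. Applying this to the partition $G \sqcup \emptyset$ shows that $G$ is a copy too.
\end{proof}

\section{An analysis in $\mathsf{REC}$}
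\label{sec:REC}

In $\mathsf{REC}$, a partition needs to defeat only the computable isomorphisms. We write $\cong_c$ for computable isomorphism.

\begin{thm}[{\cite[Theorem 4.1]{DSV}}]
\label{thm:REC}
Suppose $G$ is an infinite computable graph with an edge and an isolated vertex, and its vertices of finite degree form a c.e.\ set $F$. Then $G$ has a computable partition $X_0 \sqcup X_1$ with $X_0 \not\cong_c G$ and $X_1 \not\cong_c G$.
\end{thm}

We arrange that if $X_i \cong_c G$, then the isolated vertices of $X_i$ form a computable set. Two moves come from \cite{DSV}: we look for a neighbor to put on the same side as a vertex until that vertex appears in $F$, and we keep a vertex of $F$ isolated by sending its later neighbors to the other side. The simplification is to make the first move for every vertex, independently of the requirements, and the second for a whole initial part of the enumeration of $F$. How large a part is determined by a length of agreement, as in the preservation method of Sacks \cite{Sacks}.

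\begin{proof}
Assume the vertex set is $\omega$. If the set $I$ of isolated vertices is computable, use the partition from Case 1 of Lemma \ref{lem:Cameron}. So assume $I$ is not computable. Let $F_0 \subseteq F_1 \subseteq \cdots$ be a computable enumeration of $F$ by finite sets. We define a computable $c : \omega \to 2$ and set $X_i = c^{-1}(i)$.

For $r = 2e+i$ with $i<2$ and a binary string $\sigma$ of length $s$, let $\ell_r(\sigma)$ be the greatest $\ell \leq s$ such that
\begin{itemize}
\item $\Phi_{e,s}$ is defined on $\{x : x<\ell\}$ and maps it isomorphically onto an induced subgraph of $\sigma^{-1}(i)$, and
\item every $y < \ell$ with $\sigma(y)=i$ equals $\Phi_{e,s}(x)$ for some $x<s$.
\end{itemize}
This number is computable from $r$ and $\sigma$. Along the initial segments of any $c$ it is nondecreasing, and it is unbounded if and only if $\Phi_e$ is an isomorphism from $G$ onto $c^{-1}(i)$.

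\textit{Construction.} Set $c(0)=0$ and proceed in rounds $n = 0,1,\ldots$. At the start of round $n$, we have defined an initial segment $\sigma_n$ of $c$ with $|\sigma_n|>n$. Put $D_{r,n} = F_{\ell_r(\sigma_n)}$. Color the vertices $v = |\sigma_n|, |\sigma_n|+1, \ldots$ in turn by the following rule.
\begin{quote}
If $v$ has a neighbor in $D_{r,n}$ for some $r \leq n$, take the least such $r = 2e+i$ and set $c(v) = 1-i$. Otherwise, set $c(v) = c(n)$.
\end{quote}
End the round after the first $v$ such that either $n \in F_v$, or $v$ is a neighbor of $n$ with $c(v)=c(n)$.

\textit{Verification.} Round $n$ certainly ends if $n \in F$. If $n \notin F$, then $n$ has infinitely many neighbors. Only finitely many of them are adjacent to a member of the finite set $\bigcup_{r \leq n} D_{r,n} \subseteq F$, so again the round ends. Thus $c$ is total and computable. By the condition for ending a round,
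\begin{equation}
\label{eq:finite}
\text{every vertex that is isolated in its own part belongs to } F.
\end{equation}

Suppose some $\Phi_e$ is an isomorphism from $G$ onto some $X_i$, and take $r = 2e+i$ least. Then the sets $D_{r,n}$ increase with $n$ and have union $F$, while the sets $D_{q,n}$ with $q<r$ all lie in a single $F_k$. Fix $n_0 \geq r$ greater than every neighbor of every member of $F_k$. In a round $n \geq n_0$, no $q<r$ is used in the rule, so each newly colored vertex with a neighbor in $D_{r,n}$ goes into $X_{1-i}$. It follows that for $y \in X_i$,
\[
y \text{ is isolated in } X_i \iff
(\exists n \geq n_0)\, \big[\, y \in D_{r,n} \text{ and } N(y) \cap \sigma_n^{-1}(i) = \emptyset \,\big].
\]
Indeed, the forward direction holds by \eqref{eq:finite}, and the backward direction holds because all neighbors of $y$ colored in round $n$ or later go into $X_{1-i}$. The set of isolated vertices of $X_i$ is therefore c.e. It is co-c.e.\ by definition, so it is computable. But then so is its preimage $I$ under $\Phi_e$, a contradiction.
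\end{proof}

By complementing, we get the analogous statement for graphs with a universal vertex. We now show that the hypothesis on $F$ is needed.

\begin{thm}
\label{thm:failure}
There is an infinite computable graph $G$ with an edge and an isolated vertex such that every computable partition of $G$ has a part computably isomorphic to $G$.
\end{thm}

The proof adapts the well-known observation that a $2$-coloring of the lexicographic product of a graph with itself has a monochromatic row or a monochromatic transversal.

\begin{proof}
Write $+$ for disjoint union. Regard every program as a procedure by letting each of its outputs create a vertex and code the set of earlier vertices adjacent to it. Let $H_e$ be the graph built by program $e$. Every computable graph, including the finite and empty ones, is computably isomorphic to some $H_e$. Let $U$ be the computable disjoint union of graphs $H_{e,k}$ for $e,k \in \omega$, where $H_{e,k}$ is a copy of $H_e$. Then
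\begin{equation}
\label{eq:absorb}
U + J \cong_c U \quad \text{for every computable graph } J.
\end{equation}
To see this, choose $e$ with $J \cong_c H_e$, send $J$ to $H_{e,0}$ and each $H_{e,k}$ to $H_{e,k+1}$, and fix everything else. Let $u_0<u_1<\cdots$ be the vertices of $U$.

For each $e$, a procedure builds a graph $L_e$ whose vertices $v_{m,n}$ are arranged in rows indexed by $m$. It begins with $v_{0,0}$. After creating $v_{m,n}$, it waits for $\Phi_e$ to color that vertex. If the color is $1$, it creates $v_{m,n+1}$. If the color is $0$, it sets $w_m = v_{m,n}$ and starts a new row with $v_{m+1,0}$. The earlier neighbors of $v_{m,n}$ are
\[
\{ v_{m,k} : k<n \text{ and } u_k \in N(u_n) \} \cup \{ w_k : k<m \text{ and } u_k \in N(u_m) \}.
\]
Let $G = U + L_0 + L_1 + \cdots$, where $U$ is placed on even numbers and the vertex of $L_e$ created at step $s$ is $2\langle e,s\rangle+1$. It is to these numbers that $\Phi_e$ is applied. The graph $G$ is computable, and $G \cong_c U$ by \eqref{eq:absorb}. In particular, $G$ has an edge and an isolated vertex.

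Consider a computable partition $G = X_0 \sqcup X_1$, with $\Phi_e$ taking the value $i$ on $X_i$. Every wait in the construction of $L_e$ ends, so there are two cases.

\textit{Case 1.} Every $w_m$ is defined. Let $i=0$ and $Y = \{w_m : m \in \omega\} = X_0 \cap L_e$. Then $u_m \mapsto w_m$ is a computable isomorphism from $U$ onto $Y$.

\textit{Case 2.} Some row $Y = \{v_{m,n} : n \in \omega\}$ is infinite. Let $i = 1$. Then $Y \subseteq X_1$, and $u_n \mapsto v_{m,n}$ is a computable isomorphism from $U$ onto $Y$. Any edge leaving $Y$ ends at some $w_k$, which lies in $X_0$.

In both cases, $Y$ is a computable subset of $X_i$ with no edge to $X_i \setminus Y$. By \eqref{eq:absorb},
\[
X_i \cong_c U + (X_i \setminus Y) \cong_c U \cong_c G. \qedhere
\]
\end{proof}

None of $K_\omega$, $\overline{K}_\omega$ and $\mathcal{R}$ has both an edge and an isolated vertex, so we obtain the following.

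\begin{cor}
Cameron's classification is false in $\mathsf{REC}$. Hence it is not provable in $\mathsf{RCA}_0$, even with induction for all formulas.
\end{cor}

\section{Induction aspects}
\label{sec:induction}

The proof of Lemma \ref{lem:Cameron} begins by choosing a failing pair of least size. This step has exactly the strength of the least number principle $\mathsf{L}\Sigma^0_2$, which is equivalent to $\mathsf{I}\Sigma^0_2$ over $\mathsf{RCA}_0$. As in \cite{DSV}, we code a $\Sigma^0_2$ fact by a finite set with no common neighbor. We reserve a separate set in advance for each possible existential witness, so no set ever has to be replaced. The resulting graph is a variant of Rado's binary presentation of $\mathcal{R}$ \cite{Rado}.

\begin{thm}[{\cite[Theorem 5.1]{DSV}}]
\label{thm:induction}
Over $\mathsf{RCA}_0$, the scheme $\mathsf{L}\Sigma^0_2$ is equivalent to the statement that every graph $G \not\cong \mathcal{R}$ has a failing pair of least size.
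\end{thm}

\begin{proof}
The back-and-forth construction is a primitive recursion in the functions giving least witnesses, so $\mathsf{RCA}_0$ proves that every $G \not\cong \mathcal{R}$ has a failing pair. Having a failing pair of size $n$ is a $\Sigma^0_2$ property of $n$, so $\mathsf{L}\Sigma^0_2$ gives a least size.

Conversely, let $\psi(n)$ be $\exists x \forall y\, \phi(n,x,y)$ with $\phi$ bounded, and suppose $\psi$ holds of some number. Define the \textit{blocks} $C_{n,x} = \{ 2\langle n,x,j\rangle : j \leq n \}$, so that $|C_{n,x}| = n+1$. Identify each finite set with its binary code, which exceeds all its elements. We define a graph $G$ on $\mathbb{N}$ by specifying the smaller neighbors of each vertex. The smaller neighbors of $2\langle A,t\rangle+1$ are the elements of $A$, provided that
\begin{equation}
\label{eq:blocks}
(\exists y<t)\, \neg\phi(n,x,y) \quad \text{for every block } C_{n,x} \subseteq A.
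\end{equation}
All other vertices, including the even ones, have no smaller neighbors. The quantifiers in \eqref{eq:blocks} can be bounded, so $G$ exists by $\Delta^0_1$ comprehension.

If $\psi(n)$ holds, then $G$ has a failing pair of size $n+1$. Indeed, fix $x$ with $\forall y\, \phi(n,x,y)$. A common neighbor of $C_{n,x}$ must exceed its elements, since they are even. It must then be $2\langle A,t\rangle+1$ for some $A \supseteq C_{n,x}$ and $t$ satisfying \eqref{eq:blocks}, which is impossible. So $(C_{n,x},\emptyset)$ fails.

If $(A,B)$ fails, then $\psi(n)$ holds for some $n<|A|$. Otherwise, each block $C_{n,x} \subseteq A$ has a $y$ with $\neg\phi(n,x,y)$. By $\mathsf{B}\Sigma^0_0$, which is available in $\mathsf{RCA}_0$, some $t$ above all elements of $A \cup B$ satisfies \eqref{eq:blocks}. Then $2\langle A,t\rangle+1$ is a witness for $(A,B)$.

By the first of these two facts, $G \not\cong \mathcal{R}$, so by hypothesis there is a least size $p$ of a failing pair. The second fact gives $n<p$ with $\psi(n)$. For any $m$ with $\psi(m)$, the first gives $p \leq m+1$, and hence $n \leq m$. Thus $n$ is the least number satisfying $\psi$.
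\end{proof}

\end{document}
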